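\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools,bm}
\usepackage[noadjust]{cite}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\bme}{\bm{e}}\newcommand{\bms}{\bm{s}}\newcommand{\bmt}{\bm{t}}
\newcommand{\bmu}{\bm{u}}\newcommand{\bmv}{\bm{v}}\newcommand{\bmw}{\bm{w}}
\newcommand{\bmx}{\bm{x}}\newcommand{\bmy}{\bm{y}}\newcommand{\bmz}{\bm{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\left|#1\right|}
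\newcommand{\red}{\mathsf{red}_2}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Nm}{\mathsf{N}}

\title{Length Changes Are Asymptotically Free:\\ From Burst Correcting Codes to Substring Edit Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-substring edit overwrites at most $k$ consecutive symbols with at most $k$ symbols, and so may shift the rest of the sequence. We prove that these shifts do not affect the leading term of the redundancy. Let $r_q(n;b,k)$ be the least redundancy of a $q$-ary length-$n$ code correcting $b$ such edits, and let $r_2^{=}(n;b,k)$ be that of a binary code correcting $b$ bursts of substitutions of length at most $k$. We show that
\[
 r_2^{=}(n;b,k)\le r_q(n;b,k)\le r_2^{=}(n;b,K)+K,\qquad K=O\bigl(b(k\log q+\log(b\log n))\bigr).
\]
Hence, for every fixed $b$, substring edits of length $o(\log n)$ over any fixed alphabet and binary bursts of length $o(\log n)$ have the same optimal coefficient of $\log n$. The proof cuts every member of a dense set of sequences into short blocks, in such a way that the blocks of \emph{all} confusable pairs stay synchronized. As an application, for every $b\ge2$ we obtain codes with redundancy $(2b-1-\gamma_b)\log n+O_b(k\log q+\log\log n)$, where $\gamma_b>0$ depends only on $b$. The best published coefficient is $2b-1$, for fixed $q$ and $k$.
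\end{abstract}

\section{Introduction}
Let $\Sigma_q=\{0,1,\ldots,q-1\}$. A \emph{$k$-substring edit} turns a sequence $\bmu\bms\bmv$ over $\Sigma_q$ into $\bmu\bmt\bmv$, where $\bms$ and $\bmt$ have length at most $k$. The model is due to Tang \emph{et al.}~\cite{Tang}. For $k=1$, it consists of the ordinary insertions, deletions and substitutions. When $\abs{\bms}=\abs{\bmt}$, the edit is a burst of substitutions, and we call it an \emph{equal-length} edit.

For one edit and fixed $q,k$, the optimal redundancy is $(1+o(1))\log n$. This was shown by Li \emph{et al.}~\cite{Li} for $q=2$. Ye and Ge~\cite{YeGe} obtained $\log n+8\log\log n+o(\log\log n)$ for every $q$, and $\log n+O_{q,k}(1)$ when the edit is known to change the length. For $b\ge2$ edits, even the leading term is not known. Sphere packing gives the lower bound $b\log n-O(1)$ (see \cite[Section~II]{YeGe}), and the greedy argument of Levenshtein~\cite{Lev} gives the upper bound $2b\log n+O(1)$.

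Two difficulties meet in this gap. One is the packing problem for sparse error patterns, which is already present when all edits have equal length. The other is synchronization. An edit that changes the length moves all later symbols, so a parity-check matrix no longer sees a sparse error. This paper removes the second difficulty, for any fixed number of edits, at a cost of lower order.

\subsection{Related Work}
\subsubsection{\textbf{Several Edits}}
Explicit codes for $b$ ordinary edits with coefficient $2b$ were constructed in \cite{GSY,Bui,XieChen}. En Gad~\cite{EnGad1} showed that redundancy $(2b-1)\log n+O(\log\log n)$ suffices for $b$ substring edits when $q$ and $k$ are fixed, and made the construction explicit in~\cite{EnGad2}. That proof carries one particular argument from the Hamming metric, namely Varshamov's~\cite{Var}, over to the edit metric. Whether the coefficient $2b-1$ can be lowered is left open in both papers.

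\subsubsection{\textbf{Substitutions over Nonbinary Alphabets}}
In the Hamming metric, algebraic codes do better than Varshamov's bound. For $b\ge2$ substitutions, Yekhanin and Dumer~\cite{YD} reached the coefficient $2b-2+\frac{1}{2b-1}$ with linear codes. Yekhanin~\cite{Yek} recently reached $2b-2$ with nonlinear codes over every fixed alphabet. Both constructions need each symbol to keep its position.

\subsubsection{\textbf{Synchronized Decompositions}}
The embedding of Chakraborty, Goldenberg and Kouck\'y~\cite{CGK} and the block decomposition of Bhattacharya and Kouck\'y~\cite{BK} convert edit errors into Hamming errors. The latter is the closest precursor of our partition theorem. These maps are randomized, and succeed with good probability on any one pair of nearby sequences. A zero-error code needs a single map that succeeds on all $n^{\Theta(b)}$ neighbors of each codeword. To preserve the leading coefficient, the map must also produce no more bursts than there were edits.

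\subsection{Our Contributions and Main Ideas}
Let $r_q(n;b,k)$ denote the minimum redundancy of a $q$-ary length-$n$ code correcting $b$ $k$-substring edits. Let $r_q^{=}(n;b,k)$ denote the same quantity when only equal-length edits occur. We prove the following results.
\begin{itemize}
\item For all $q\le n$ and $bk\le n^{1/5}$, we have $r_2^{=}(n;b,k)\le r_q(n;b,k)\le r_2^{=}(n;b,K)+K$, where $K=O(b(k\log q+\log(b\log n)))$ (Theorem~\ref{thm_main}). The burst correcting code is used as a black box and need not be linear.
\item For each $b$, one number $\beta_b$ is the optimal coefficient of $\log n$ both for short binary bursts and for short substring edits over every fixed alphabet (Corollary~\ref{cor_beta}).
\item For each $b\ge2$, it holds that $\beta_b<2b-1$. More precisely, $r_q(n;b,k)\le(2b-1-\gamma_b)\log n+O_b(k\log q+\log\log n)$ for an explicit $\gamma_b>0$, and $q,k$ may grow with $n$ (Theorem~\ref{thm_below}).
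\end{itemize}
We do not determine $\beta_b$ for $b\ge2$. The gain $\gamma_b$ is small, and our proofs give no efficient encoder.

The main idea is to cut a sequence $\bmx$ into blocks according to a nearby \emph{reference sequence} $\bmw$. The reference is a slightly noisy copy of $\bmx$: each $\bmw$ is given a weight that decays exponentially with its distance from $\bmx$. A few edits in $\bmx$ change every weight by a small factor, wherever the edits occur. All sequences draw their references from one shared family of exponential random variables, and we keep $\bmx$ only if its reference wins by a prescribed margin. This one event forces all retained neighbors of $\bmx$ to have the same reference, so no union bound over error patterns is needed.

Drawing centers in this way is a standard method for random graph partitions; see Miller, Peng and Xu~\cite{MPX} and the earlier scheme in~\cite{CKR}. The weights are those of the exponential mechanism of McSherry and Talwar~\cite{MT}. Here the method is applied to the edit graph itself. We show that the reference agrees with $\bmx$ on most of every window. It therefore supplies numbered cut points that remain consistent under edits.

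\subsection{Organization}
Section~\ref{sec_pre} collects notation and two facts about substring edits. Section~\ref{sec_reference} selects the reference sequences, and Section~\ref{sec_partition} turns them into synchronized partitions. The reduction to bursts is completed in Section~\ref{sec_reduction} and applied in Section~\ref{sec_application}. Section~\ref{sec_conclusion} lists open problems.

\section{Preliminaries}\label{sec_pre}
Logarithms are to base $2$, and $[N]=\{1,\ldots,N\}$. The set of finite sequences over $\Sigma_q$ is $\Sigma_q^*$. A \emph{position} in $\bmx$ is an integer $a$ with $0\le a\le\abs{\bmx}$, viewed as the gap after the first $a$ symbols. For positions $a\le c$, we write $\bmx[a,c)=x_{a+1}\cdots x_c$. The redundancy of $\cC\subseteq\Sigma_q^n$ is $\red(\cC)=\log(q^n/\abs{\cC})$. Constants hidden in $O(\cdot)$ are absolute unless a subscript is shown.

Let $d_k(\bmx,\bmy)$ be the least number of $k$-substring edits, applied one after another, that turn $\bmx$ into $\bmy$. Edits are reversible, so $d_k$ is a metric on $\Sigma_q^*$. A code corrects $b$ $k$-substring edits if and only if $d_k(\bmx,\bmy)>2b$ for all distinct codewords. It corrects $b$ equal-length $k$-substring edits if and only if no two distinct codewords agree outside a union of $2b$ intervals of length at most $k$. We call a code of the second kind a \emph{$(b,k)$-burst correcting code}.

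\begin{definition}[alignment]
An \emph{alignment} of $\bmx$ with $\bmy$ is a path from $(0,0)$ to $(\abs{\bmx},\abs{\bmy})$, each step of which is designated as one of the following:
\begin{itemize}
\item a \emph{match step} from $(a,a')$ to $(a+1,a'+1)$, allowed only if $x_{a+1}=y_{a'+1}$;
\item an \emph{edit step} from $(a,a')$ to $(a+i,a'+j)$, where $0\le i,j\le k$ and $i+j>0$.
\end{itemize}
The points visited by the path are its \emph{vertices}. A substring of $\bmx$ or $\bmy$, at a specified location, is \emph{clean} if it is traversed by consecutive match steps. These steps traverse an equal substring of the other sequence, called its \emph{partner}.
\end{definition}

Successive edits may overlap. The first lemma shows that they can always be replaced by equally many non-overlapping ones.

\begin{lemma}\label{lem_alignment}
The distance $d_k(\bmx,\bmy)$ equals the least number of edit steps in an alignment of $\bmx$ with $\bmy$.
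\end{lemma}
\begin{IEEEproof}
An alignment with $r$ edit steps describes $r$ edits. For the converse, take an alignment of $\bmx$ with $\bmz$, and let $\bmz'$ arise from $\bmz$ by replacing $\bmz[a,c)$ with $\bmt$, where $c-a\le k$ and $\abs{\bmt}\le k$. By induction, it suffices to align $\bmx$ with $\bmz'$ using at most one more edit step.

Let $v$ be the last vertex whose second coordinate is at most $a$. Let $v'$ be the first vertex, from $v$ onward, whose second coordinate is at least $c$. Suppose that the subpath from $v$ to $v'$ has $j$ edit steps and $M$ match steps. Each of these match steps traverses a symbol of $\bmz[a,c)$, so $M\le c-a\le k$. The subpath covers at most $jk+M$ symbols of each of $\bmx$ and $\bmz$. The corresponding part of $\bmz'$ has at most $jk+M-(c-a)+k$ symbols. Thus the relevant parts of $\bmx$ and $\bmz'$ both have length at most $(j+1)k$, and at most $j+1$ edit steps traverse them.
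\end{IEEEproof}

\begin{lemma}\label{lem_window}
For $\bmx,\bmy\in\Sigma_q^n$ and $0\le a\le c\le n$, it holds that $d_k(\bmx[a,c),\bmy[a,c))\le2d_k(\bmx,\bmy)$.
\end{lemma}
\begin{IEEEproof}
Append infinitely many zeros to every sequence on a shortest path from $\bmx$ to $\bmy$. By the triangle inequality, it suffices to treat a pair $\bmu\bms\bmv$, $\bmu\bmt\bmv$ with $\abs{\bms}\le\abs{\bmt}\le k$ and $\bmv$ infinite.

Removing the first symbol of both sequences gives a pair of the same form. This is clear unless $\bmu$ and $\bms$ are empty and $\bmt$ is not. In that case, the new $\bmt$ is obtained by dropping $t_1$ and appending $v_1$. We may therefore assume $a=0$. If $c\le\abs{\bmu}+\abs{\bmt}$, the two length-$c$ prefixes differ only in their last $k$ symbols, so one edit suffices. Otherwise, replace $\bms$ by $\bmt$ and then delete the last $\abs{\bmt}-\abs{\bms}$ symbols.
\end{IEEEproof}

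\section{Selection of the Reference Sequences}\label{sec_reference}
In this section and the next, let $d,k\ge1$ and $q\ge2$ satisfy $q\le n$ and $dk\le n^{1/4}$. We assume that $n$ exceeds a sufficiently large absolute constant. Later we will take $d=2b$. Set
\begin{equation}\label{eq_parameters}
\begin{gathered}
 g_0=\lceil2\log n\rceil,\qquad J=d+g_0,\qquad g_i=J(g_{i-1}+k)\quad(i=1,2,3),\\
 G=g_3,\qquad B=9G,\qquad T=3B,\qquad E=2(k+1)q^k,\qquad \theta=\frac{1}{2(T+1)E}.
\end{gathered}
\end{equation}
The blocks will have length about $B$. The number $E$ bounds the number of ways to choose a removed length and an inserted sequence, both possibly trivial. We have $J\ge10$, $g_1\ge Jk$, and $g_i\ge Jg_{i-1}$. Also $G\le J^3(g_0+2k)=O(n^{3/4}\log^4n)$, so $T\le n$. Finally, with
\begin{equation}\label{eq_lambda}
 \lambda\triangleq k\log q+\log(d\log n),
\end{equation}
each of $\log B$, $\log E$ and $\log(1/\theta)$ is $O(\lambda)$.

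\subsection{Sparse Alignments}
\begin{definition}
An alignment, or a part of one, is \emph{sparse} if each of its subpaths with at most $T$ match steps has fewer than $J$ edit steps.
\end{definition}
In particular, every alignment with at most $d$ edit steps is sparse.

\begin{lemma}\label{lem_sparse}
A sparse alignment has the following properties.
\begin{enumerate}[$(i)$]
\item If $(a,a')$ and $(c,c')$ are vertices with $\min\{\abs{c-a},\abs{c'-a'}\}\le T$, then $\abs{(c-a)-(c'-a')}\le Jk\le g_1$.
\item For $i\in\{1,2,3\}$, every length-$g_i$ substring of either sequence contains a clean substring of length $g_{i-1}$.
\item If the first sequence has length at most $n$, then the second has length at most $3n$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In (i), the subpath between the two vertices has at most $T$ match steps. It therefore has fewer than $J$ edit steps, and each of them changes the difference of the coordinates by at most $k$.

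In (ii), the shortest subpath traversing the given substring has at most $g_i\le T$ match steps, and hence at most $J-1$ edit steps. These cover at most $(J-1)k$ symbols and split the remaining ones into at most $J$ clean substrings. One of them has length at least $(g_i-(J-1)k)/J\ge g_{i-1}$.

In (iii), split the path into at most $n/T+1$ subpaths with at most $T$ match steps each. The second sequence has length at most $n+Jk(n/T+1)\le3n$.
\end{IEEEproof}

For $\bmx\in\Sigma_q^n$ and $\bmw\in\Sigma_q^*$, use Lemma~\ref{lem_alignment} to fix an alignment $\cP(\bmx,\bmw)$ with exactly $d_k(\bmx,\bmw)$ edit steps. We call $\bmw$ \emph{suitable} for $\bmx$ if this alignment is sparse. Define
\[
 \mu_{\bmx}(\bmw)=\theta^{d_k(\bmx,\bmw)},\qquad Z_{\bmx}=\sum_{\bmw\in\Sigma_q^*}\mu_{\bmx}(\bmw).
\]
By Lemma~\ref{lem_alignment}, at most $\binom{n+r}{r}E^r$ sequences lie at distance $r$ from $\bmx$. Since $E\theta\le1/2$, the sum $Z_{\bmx}$ is finite.

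\begin{lemma}\label{lem_weight}
For every $\bmx\in\Sigma_q^n$, the sequences suitable for $\bmx$ have total $\mu_{\bmx}$-weight at least $Z_{\bmx}/2$.
\end{lemma}
\begin{IEEEproof}
Let $\bmw$ be unsuitable, and take the shortest initial part of $\cP(\bmx,\bmw)$ that is not sparse. It ends with a subpath that has exactly $J$ edit steps and at most $T$ match steps, and whose first and last steps are edit steps. Let this subpath run from $(a,a')$ to $(c,c')$. The part of the path before $(a,a')$ is sparse, so $a'\le3n$ by Lemma~\ref{lem_sparse}~(iii).

Undo these $J$ edits, and call the result
\[
 \bmw^*=\bmw[0,a')\,\bmx[a,c)\,\bmw[c',\abs{\bmw}).
\]
Then $d_k(\bmx,\bmw^*)\le d_k(\bmx,\bmw)-J$, so $\mu_{\bmx}(\bmw)\le\theta^J\mu_{\bmx}(\bmw^*)$.

We can recover $\bmw$ from $\bmw^*$ if we know $a'$, the numbers of match steps between consecutive edit steps of the subpath, and the removed length and inserted sequence of each of these edit steps. Hence at most $(3n+1)((T+1)E)^J$ unsuitable sequences give the same $\bmw^*$. Summing over $\bmw^*$, the unsuitable sequences have total weight at most
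\[
 (3n+1)\bigl((T+1)E\theta\bigr)^JZ_{\bmx}=(3n+1)2^{-J}Z_{\bmx}\le Z_{\bmx}/2,
\]
where the last step uses $2^J\ge2n^2$.
\end{IEEEproof}

\subsection{A Common Reference for All Confusable Pairs}
A sequence is \emph{repeat-free} if its length-$g_0$ substrings at different locations are different. In a uniformly random member of $\Sigma_q^n$, the substrings at two given locations agree with probability $q^{-g_0}\le n^{-2}$, whether or not they overlap. Thus at least half of $\Sigma_q^n$ is repeat-free.

\begin{proposition}\label{prop_reference}
There are a set $\cX\subseteq\Sigma_q^n$ of repeat-free sequences with $\abs{\cX}\ge\theta^dq^n/4$ and, for each $\bmx\in\cX$, a suitable sequence $\bmw(\bmx)$, such that $\bmw(\bmx)=\bmw(\bmy)$ whenever $\bmx,\bmy\in\cX$ and $d_k(\bmx,\bmy)\le d$.
\end{proposition}
\begin{IEEEproof}
Let $\cW$ be the set of sequences of length at most $3n$. It contains every suitable sequence by Lemma~\ref{lem_sparse}~(iii). Draw independent exponential random variables $\xi_{\bmw}$ of rate $1$, one for each $\bmw\in\cW$. Say that $\bmx$ \emph{selects} $\bmw$ if $\bmw$ is suitable for $\bmx$ and
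\begin{equation}\label{eq_select}
 \frac{\xi_{\bmw}}{\mu_{\bmx}(\bmw)}<\theta^d\,\frac{\xi_{\bmw'}}{\mu_{\bmx}(\bmw')}\qquad\text{for every }\bmw'\in\cW\setminus\{\bmw\}.
\end{equation}
Since $\theta<1$, each $\bmx$ selects at most one sequence.

The two sides of \eqref{eq_select} are exponential variables of rates $\mu_{\bmx}(\bmw)$ and $\theta^{-d}\mu_{\bmx}(\bmw')$. Among independent exponential variables, each is the smallest with probability proportional to its rate. A suitable $\bmw$ is therefore selected with probability
\[
 \frac{\mu_{\bmx}(\bmw)}{\mu_{\bmx}(\bmw)+\theta^{-d}\sum_{\bmw'\in\cW\setminus\{\bmw\}}\mu_{\bmx}(\bmw')}\ge\theta^d\,\frac{\mu_{\bmx}(\bmw)}{Z_{\bmx}}.
\]
By Lemma~\ref{lem_weight}, $\bmx$ selects some sequence with probability at least $\theta^d/2$. Let $\cX$ consist of the repeat-free sequences that do so, and let $\bmw(\bmx)$ be the selected sequence. The expected size of $\cX$ is at least $\theta^dq^n/4$. Fix positive values of the variables for which $\cX$ is at least this large.

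Suppose that $\bmx$ selects $\bmw$ and $\bmy$ selects $\bmw'\ne\bmw$. Multiply the two corresponding instances of \eqref{eq_select} and cancel $\xi_{\bmw}\xi_{\bmw'}$. Comparing the exponents of $\theta$ gives
\[
 2d<\bigl(d_k(\bmy,\bmw)-d_k(\bmx,\bmw)\bigr)+\bigl(d_k(\bmx,\bmw')-d_k(\bmy,\bmw')\bigr)\le2d_k(\bmx,\bmy).
\]
Hence sequences with different references are at distance greater than $d$.
\end{IEEEproof}

\section{Synchronized Partitions}\label{sec_partition}
We now cut each $\bmx\in\cX$ at places specified by its reference. The main result of this section is Theorem~\ref{thm_partition}.

\subsection{Addresses}
Let $\bmx\in\cX$, $\bmw=\bmw(\bmx)$ and $\cP_{\bmx}=\cP(\bmx,\bmw)$. For a position $a$ in $\bmx$, consider the first vertex of $\cP_{\bmx}$ whose first coordinate is at least $a$. This coordinate is at most $a+k$. The second coordinate is called the \emph{address} of $a$ and is denoted by $A_{\bmx}(a)$. The function $A_{\bmx}$ is nondecreasing, and $A_{\bmx}(0)=0$.

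The reference need not be repeat-free. Nevertheless, a long substring of $\bmw$ can occur in $\bmx$ only at the place predicted by the alignment.

\begin{lemma}\label{lem_anchor}
Suppose that $\bmx[c,c+g_1)=\bmw[c',c'+g_1)$. Then $(c+i,c'+i)$ is a vertex of $\cP_{\bmx}$ for some $0\le i\le g_1$. Moreover, every position $a$ with $\abs{a-c}\le G+g_1$ satisfies
\begin{equation}\label{eq_address}
 \abs{A_{\bmx}(a)-c'}\le\abs{a-c}+4g_1.
\end{equation}
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem_sparse}~(ii), the substring $\bmw[c'+i,c'+i+g_0)$ is clean for some $0\le i\le g_1-g_0$. It equals both its partner and $\bmx[c+i,c+i+g_0)$. Since $\bmx$ is repeat-free, the partner starts at $c+i$. This proves the first claim.

The vertex defining $A_{\bmx}(a)$ has its first coordinate within $\abs{a-c}+g_1+k\le T$ of $c+i$. Lemma~\ref{lem_sparse}~(i) gives $\abs{A_{\bmx}(a)-(c'+i)}\le\abs{a-c}+2g_1+k$, and \eqref{eq_address} follows from $i,k\le g_1$.
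\end{IEEEproof}

The alignments $\cP_{\bmx}$ and $\cP_{\bmy}$ of two confusable sequences were fixed separately. The next lemma shows that they still assign nearly the same addresses.

\begin{lemma}\label{lem_close}
Let $\bmx,\bmy\in\cX$, and let $\cQ$ be an alignment of $\bmx$ with $\bmy$ having at most $d$ edit steps. Then $\abs{A_{\bmx}(a)-A_{\bmy}(\hat a)}\le3G$ for every vertex $(a,\hat a)$ of $\cQ$.
\end{lemma}
\begin{IEEEproof}
By Proposition~\ref{prop_reference}, $\bmx$ and $\bmy$ have the same reference $\bmw$. Take a substring $\bmx[a_0,a_0+G)$ with $a_0\le a\le a_0+G$. By Lemma~\ref{lem_sparse}~(ii), it contains a length-$g_2$ substring that is clean for $\cQ$. The partner of that substring in $\bmy$ contains a length-$g_1$ substring that is clean for $\cP_{\bmy}$. We obtain positions $c,\hat c,c'$ such that
\[
 \bmx[c,c+g_1)=\bmy[\hat c,\hat c+g_1)=\bmw[c',c'+g_1),
\]
where $(c,\hat c)$ is a vertex of $\cQ$ and $\abs{a-c}\le G$. Lemma~\ref{lem_sparse}~(i) gives $\abs{\hat a-\hat c}\le G+g_1$. Applying \eqref{eq_address} to $\bmx$ and to $\bmy$ yields $\abs{A_{\bmx}(a)-A_{\bmy}(\hat a)}\le2G+9g_1\le3G$.
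\end{IEEEproof}

\subsection{The Partition Rule}
Let $\bmx\in\cX$ have reference $\bmw$, and put $N=\lfloor\abs{\bmw}/B\rfloor$. Then $N\le3n/B$. Also $N\ge2$, since otherwise Lemma~\ref{lem_sparse}~(i) would give $n<2B+g_1<T$.

For $j\in[N-1]$, the \emph{$j$-anchors} are the length-$g_1$ substrings of $\bmw[jB,jB+g_2)$, ordered by their locations in $\bmw$. By Lemma~\ref{lem_sparse}~(ii), at least one of them occurs in $\bmx$. No anchor occurs twice in $\bmx$, because $\bmx$ is repeat-free. Take the first $j$-anchor that occurs in $\bmx$, and let $c_j(\bmx)$ be the position at which it starts. Set $c_0(\bmx)=0$ and $c_N(\bmx)=n$.

\begin{lemma}\label{lem_cuts}
The following statements hold.
\begin{enumerate}[$(i)$]
\item If a $j$-anchor starts at position $c$ of $\bmx$ and $\abs{a-c}\le g_1$, then $\abs{A_{\bmx}(a)-jB}\le G$.
\item For every $j\in[N]$, we have $1\le c_j(\bmx)-c_{j-1}(\bmx)\le3B$.
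\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (i), inequality \eqref{eq_address} gives $\abs{A_{\bmx}(a)-jB}\le g_2+5g_1\le G$.

For (ii), Lemma~\ref{lem_anchor} supplies, for each $j\in[N-1]$, a vertex $v_j$ of $\cP_{\bmx}$ in $[c_j(\bmx),c_j(\bmx)+g_1]\times[jB,jB+g_2]$. Let $v_0=(0,0)$ and $v_N=(n,\abs{\bmw})$. From $v_{j-1}$ to $v_j$, the second coordinate increases by at least $B-g_2$ and at most $2B$. By Lemma~\ref{lem_sparse}~(i), the difference $c_j(\bmx)-c_{j-1}(\bmx)$ lies between $B-g_2-2g_1\ge1$ and $2B+2g_1\le3B$.
\end{IEEEproof}

Define the blocks $\bmx^{(j)}=\bmx[c_{j-1}(\bmx),c_j(\bmx))$ and the partition $\Part(\bmx)=(\bmx^{(1)},\ldots,\bmx^{(N)})$. The concatenation of the blocks is $\bmx$.

\begin{theorem}\label{thm_partition}
Let $\bmx,\bmy\in\cX$ and $r=d_k(\bmx,\bmy)\le d$. Then $\Part(\bmx)$ and $\Part(\bmy)$ have the same number of blocks. Moreover, the set $\{j:\bmx^{(j)}\ne\bmy^{(j)}\}$ is contained in a union of $r$ pairs of consecutive indices.
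\end{theorem}
\begin{IEEEproof}
The two sequences have the same reference, and hence the same $N$ and the same anchors. Let $\cQ$ be an alignment of $\bmx$ with $\bmy$ having $r$ edit steps. Let the $i$-th edit step start at $(a_i,\hat a_i)$, and put $\alpha_i=A_{\bmx}(a_i)$. Define
\[
 I_j=[(j-1)B-4G,\;jB+4G]\quad(j<N),\qquad I_N=[(N-1)B-4G,\;\infty).
\]
Since $B>8G$, each $\alpha_i$ lies in at most two of these intervals, and their indices are consecutive. It thus suffices to prove $\bmx^{(j)}=\bmy^{(j)}$ when $I_j$ contains no $\alpha_i$.

We first show that $(c_h(\bmx),c_h(\bmy))$ is a vertex of $\cQ$ for $h\in\{j-1,j\}$. This is clear for $h\in\{0,N\}$. Otherwise, $[hB-4G,hB+4G]\subseteq I_j$. Suppose that an $h$-anchor starts at position $c$ of $\bmx$ and that this occurrence is not clean for $\cQ$. Then $c-k\le a_i\le c+g_1$ for some $i$. Lemma~\ref{lem_cuts}~(i) gives $\abs{\alpha_i-hB}\le G$, a contradiction. In the same way, an occurrence in $\bmy$ that is not clean gives $\abs{A_{\bmy}(\hat a_i)-hB}\le G$ for some $i$. Lemma~\ref{lem_close} then gives $\abs{\alpha_i-hB}\le4G$, again a contradiction.

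Thus every occurrence of an $h$-anchor in either sequence has a partner in the other. The same $h$-anchors therefore occur in $\bmx$ and in $\bmy$. The first of them occurs exactly once in each, and these two occurrences are partners. This proves the claim.

By Lemma~\ref{lem_cuts}~(ii), the vertex for $h=j-1$ precedes the vertex for $h=j$. If the $i$-th edit step lay between them, then $c_{j-1}(\bmx)\le a_i\le c_j(\bmx)$. The monotonicity of $A_{\bmx}$ and Lemma~\ref{lem_cuts}~(i) would then give $\alpha_i\in I_j$. Hence only match steps lie between the two vertices, and $\bmx^{(j)}=\bmy^{(j)}$.
\end{IEEEproof}

\section{Completing the Reduction}\label{sec_reduction}
It remains to replace each block by a short binary label and to protect the labels with a burst correcting code.

\begin{theorem}\label{thm_main}
There are absolute constants $C$ and $n_0$ with the following property. Let $n\ge n_0$, $2\le q\le n$, and $b,k\ge1$ with $bk\le n^{1/5}$. Put $K=\lceil Cb(k\log q+\log(b\log n))\rceil$. Then
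\begin{equation}\label{eq_main}
 r_2^{=}(n;b,k)\le r_q(n;b,k)\le r_2^{=}(n;b,K)+K.
\end{equation}
\end{theorem}
\begin{IEEEproof}
For the lower bound, let $\cC\subseteq\Sigma_q^n$ correct $b$ $k$-substring edits. Choose a uniformly random injection $\{0,1\}\to\Sigma_q$ independently for each coordinate. Each binary sequence is then mapped to a uniformly random member of $\Sigma_q^n$. So, for some choice, at least $2^n\abs{\cC}/q^n$ binary sequences are mapped into $\cC$. The map preserves the set of coordinates at which two sequences differ. These binary sequences therefore form a $(b,k)$-burst correcting code.

For the upper bound, apply Sections~\ref{sec_reference} and~\ref{sec_partition} with $d=2b$. We proceed in three steps.

\begin{enumerate}[$(i)$]
\item \textbf{Label the blocks.}

Consider the graph on nonempty sequences of length at most $3B$ in which two distinct sequences are adjacent if their distance is at most $2d$. During $2d$ edits, the length stays below $4B$, so each edit can be chosen in at most $4BE$ ways, including the trivial edit. Every degree is therefore less than $(4BE)^{2d}$. Fix a proper coloring with this many colors. Let $\Lab(\bmu)$ encode the length and the color of $\bmu$ in
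\[
 \kappa=\left\lceil\log\bigl(3B(4BE)^{2d}\bigr)\right\rceil=O(d\lambda)
\]
bits. Since $q\le n$, we have $\kappa=O(J^2k)$, whereas $B\ge J^3k$. Thus $\kappa\le B/3$ for large $n$, and so $N\kappa\le n$. For $\bmx\in\cX$, define
\[
 \psi(\bmx)=\Lab(\bmx^{(1)})\cdots\Lab(\bmx^{(N)})\,0^{n-N\kappa}\in\{0,1\}^n.
\]

\item \textbf{Compare the labels of a confusable pair.}

Let $\bmx,\bmy\in\cX$ with $0<d_k(\bmx,\bmy)\le d$. By Theorem~\ref{thm_partition}, $\psi(\bmx)$ and $\psi(\bmy)$ agree outside a union of $d$ intervals of length at most $2\kappa$.

We claim that $\psi(\bmx)\ne\psi(\bmy)$. Otherwise, corresponding blocks have equal lengths, so $c_j(\bmx)=c_j(\bmy)$ for all $j$. Lemma~\ref{lem_window} then gives $d_k(\bmx^{(j)},\bmy^{(j)})\le2d$. These two blocks also have the same color, so they are equal. This holds for every $j$, contrary to $\bmx\ne\bmy$.

\item \textbf{Apply the burst correcting code.}

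By \eqref{eq_lambda}, we can choose $C$ so that $K\ge2\kappa$ and $K\ge d\log(1/\theta)+2$. Let $\cD\subseteq\{0,1\}^n$ be any $(b,K)$-burst correcting code. For $\bmz\in\{0,1\}^n$, put
\[
 \cC(\bmz)=\{\bmx\in\cX:\psi(\bmx)\oplus\bmz\in\cD\}.
\]
By step~(ii), distinct members of $\cC(\bmz)$ are at distance greater than $2b$. The average of $\abs{\cC(\bmz)}$ over $\bmz$ is $\abs{\cX}\abs{\cD}/2^n$. By Proposition~\ref{prop_reference}, some $\bmz$ satisfies
\[
 \red(\cC(\bmz))\le\red(\cD)+d\log(1/\theta)+2\le\red(\cD)+K.
\]
\end{enumerate}
Choosing $\cD$ of maximum size completes the proof.
\end{IEEEproof}

The burst lengths on the two sides of \eqref{eq_main} differ. For fixed $b$ and $q$, however, $K=o(\log n)$ whenever $k=o(\log n)$. This gives an exact comparison of leading terms. Define
\[
 \beta_b\triangleq\lim_{\varepsilon\to0^+}\limsup_{n\to\infty}\frac{r_2^{=}(n;b,\lceil\varepsilon\log n\rceil)}{\log n}.
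\]
The outer limit exists because the redundancy is nondecreasing in the burst length.

\begin{corollary}\label{cor_beta}
For all fixed $b\ge1$ and $q\ge2$, it holds that
\[
 \lim_{\varepsilon\to0^+}\limsup_{n\to\infty}\frac{r_q(n;b,\lceil\varepsilon\log n\rceil)}{\log n}=\beta_b.
\]
Moreover, if $b$ is fixed and $q,k$ vary with $k\log q=o(\log n)$, then $r_q(n;b,k)\le(\beta_b+o(1))\log n$.
\end{corollary}
\begin{IEEEproof}
For $k=\lceil\varepsilon\log n\rceil$ and large $n$, we have $K\le(2Cb\log q)\,\varepsilon\log n$. Divide \eqref{eq_main} by $\log n$, let $n\to\infty$, and then let $\varepsilon\to0$. The second claim follows in the same way from $K=o(\log n)$.
\end{IEEEproof}

\begin{remark}\label{rem_hamming}
Grouping the bits of a binary $(b,k)$-burst correcting code into symbols of $k$ bits gives a $2^k$-ary code with minimum Hamming distance at least $2b+1$. Hence a bound $\beta_b<2b-2$ would improve on the codes of~\cite{Yek} for substitutions alone.
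\end{remark}

\section{Codes with Redundancy Coefficient Below \texorpdfstring{$2b-1$}{2b-1}}\label{sec_application}
By Theorem~\ref{thm_main}, it is enough to construct binary burst correcting codes. Fix $b\ge2$ and put $d=2b$. Let $p$ be the least prime greater than $d$, let $m$ be the least prime greater than $(d-2)!$, and set
\begin{equation}\label{eq_gamma}
 \gamma_b=\frac{1}{dm},\qquad \rho=(d-2)m+\left\lceil\frac{m}{d-1}\right\rceil+1.
\end{equation}
For $d=4$, we have $m=3$, $\rho=8$ and $\gamma_2=1/12$. For $d\ge6$, we have $m\ge29$ and $\rho/m\le d-2+\frac15+\frac2{29}$. In all cases,
\begin{equation}\label{eq_rho}
 \rho/m\le d-4/3\le d-1-\gamma_b.
\end{equation}

We will split the coordinates into segments of length about $n^{\gamma_b}$. Bursts inside the segments are treated as symbol errors of a nonbinary code. Bursts near the ends of segments are rare, and Varshamov's greedy argument~\cite{Var} handles them using the same parity checks.

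\subsection{The Component Code}
The next lemma is the construction of Yekhanin and Dumer~\cite{YD}. We include its proof because our field size grows with $n$.

\begin{lemma}[\textit{cf.}~\cite{YD}]\label{lem_YD}
For every power $Q$ of $p$, there is a map $h:\F_{Q^m}\to\F_Q^{\rho}$ whose values at any $d$ distinct points are linearly independent over $\F_Q$.
\end{lemma}
\begin{IEEEproof}
Identify $\F_{Q^m}$ with $\F_Q^m$. Split the $m$ coordinates into $\lceil m/(d-1)\rceil$ groups of size $d-1$, padding with zeros. View each group as an element of $\F_{Q^{d-1}}$, and let $\Nm(\alpha)$ list the norms of the groups of $\alpha$ down to $\F_Q$. The components of $\Nm$ are homogeneous polynomials of degree $d-1$, and $\Nm(\alpha)=\bm0$ only for $\alpha=0$. Define
\[
 h(\alpha)=\bigl(1,\alpha,\alpha^2,\ldots,\alpha^{d-2},\Nm(\alpha)\bigr)\in\F_Q^{\rho}.
\]

Suppose that $\sum_ie_ih(\alpha_i)=\bm0$ for at most $d$ distinct points $\alpha_i$ and nonzero $e_i\in\F_Q$. By the Vandermonde determinant, there are exactly $d$ terms. Put $v=\alpha_2-\alpha_1$ and $z_i=(\alpha_i-\alpha_1)/v$. Then $z_1=0$, $z_2=1$, and the binomial theorem gives
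\begin{equation}\label{eq_moments}
 \sum_{i=1}^de_iz_i^j=0\qquad(0\le j\le d-2).
\end{equation}
Regard the equations with $j\ge1$ as a system in $z_3,\ldots,z_d$. Its Jacobian $(je_iz_i^{j-1})$ is nonsingular, since $p>d$ and the $z_i$ are distinct. The system is defined over $\F_Q$, so all conjugates of $(z_3,\ldots,z_d)$ under $z\mapsto z^Q$ are nonsingular solutions as well. By B\'ezout's theorem, there are at most $(d-2)!<m$ such solutions. The number of conjugates divides the prime $m$, so it equals $1$. Thus every $z_i$ lies in $\F_Q$.

For $z\in\F_Q$, the vector $\Nm(\alpha_1+zv)$ is a polynomial in $z$ of degree $d-1$ with leading coefficient $\Nm(v)\ne\bm0$. By \eqref{eq_moments},
\[
 \bm0=\sum_{i=1}^de_i\Nm(\alpha_i)=\Nm(v)\sum_{i=1}^de_iz_i^{d-1}.
\]
Hence \eqref{eq_moments} also holds for $j=d-1$. The Vandermonde determinant now forces all $e_i$ to vanish, a contradiction.
\end{IEEEproof}

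\subsection{The Code Construction}
\begin{proposition}\label{prop_burst}
For fixed $b\ge2$ and all $K\ge1$, it holds that $r_2^{=}(n;b,K)\le(2b-1-\gamma_b)\log n+O_b(K)$.
\end{proposition}
\begin{IEEEproof}
If $K>\log n$, the greedy bound $d\log n+dK$ suffices. We may thus assume that $K\le\log n$, and that $n$ is large enough for $L=\lceil n^{\gamma_b}\rceil$ to satisfy $L\ge2K$.

A \emph{pattern} is a nonzero vector over $\{0,1,-1\}\subseteq\F_p$ whose support is covered by $d$ intervals of length at most $K$. We construct $\F_p$-linear maps $F$ and $H$ on $\F_p^n$ that do not both vanish on any pattern. The binary sequences with given values of $F$ and $H$ then form a $(b,K)$-burst correcting code.

Split the coordinates into $M=\lceil n/L\rceil$ consecutive segments, each of length $L$ except possibly the last. For $j<M$, the last $K$ coordinates of segment $j$ form its \emph{zone}. The remaining coordinates of a segment form its \emph{body}. An interval of length at most $K$ meets at most one zone and at most one body. For $\bme\in\F_p^n$, let $\bme_j^{\rm z}\in\F_p^K$ be its restriction to zone $j$. Let $\bme_j^{\rm b}\in\F_p^L$ be its restriction to body $j$, padded with zeros.

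There are at most $(L3^K)^d$ patterns of length $L$. Let $Q$ be the least power of $p$ exceeding this number. A uniformly random $\F_p$-linear map $R:\F_p^L\to\F_Q$ vanishes on a given pattern with probability $1/Q$. Fix one that vanishes on none. Since $Q^m>L^{dm}\ge n$, we can choose distinct $\alpha_1,\ldots,\alpha_M\in\F_{Q^m}$. Put
\[
 U=4K^2Mn^{d-2}3^{dK},
\]
and let $r$ be the least integer with $p^r>\max\{Q^{\rho},U\}$. Regard $\F_Q^{\rho}$ as an $\F_p$-subspace of $\F_p^r$. With $h$ as in Lemma~\ref{lem_YD}, define
\[
 F(\bme)=\sum_{j=1}^{M-1}\bme_j^{\rm z},\qquad
 H(\bme)=\sum_{j=1}^{M}R(\bme_j^{\rm b})\,h(\alpha_j)+\sum_{j=1}^{M-1}H_j\bme_j^{\rm z},
\]
where the matrices $H_j\in\F_p^{r\times K}$ are chosen below.

First let $\bme$ be a pattern that vanishes on all zones. Then at least one and at most $d$ of the vectors $\bme_j^{\rm b}$ are nonzero. Each nonzero one is a pattern of length $L$, so $R(\bme_j^{\rm b})\ne0$. Lemma~\ref{lem_YD} gives $H(\bme)\ne\bm0$.

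Next consider the patterns $\bme$ with $F(\bme)=\bm0$ whose last nonzero zone is zone $j$. Such a pattern is also nonzero on an earlier zone. One of its covering intervals meets zone $j$ and has at most $2K$ possible starts. A different one meets an earlier zone and has at most $2KM$ possible starts. Each of the other $d-2$ intervals has at most $n$ starts, and there are at most $3^{dK}$ choices of entries. Hence there are at most $U$ such patterns.

Choose $H_1,H_2,\ldots$ in order. For the patterns just counted, $H(\bme)$ does not depend on the matrices after $H_j$. Given $H_1,\ldots,H_{j-1}$, a uniformly random $H_j$ makes $H(\bme)$ uniform on $\F_p^r$, because $\bme_j^{\rm z}\ne\bm0$. Since $p^r>U$, some $H_j$ makes all these values nonzero. This gives the required maps.

The pair $(F,H)$ takes at most $p^{K+r}$ values, so one of the resulting codes has redundancy at most $(K+r)\log p$. Finally,
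\[
 \rho\log Q\le\frac{\rho}{m}\log n+O_b(K),\qquad \log U\le(d-1-\gamma_b)\log n+O_b(K).
\]
Together with \eqref{eq_rho}, these estimates give the stated bound.
\end{IEEEproof}

\begin{theorem}\label{thm_below}
Fix $b\ge2$, and let $\gamma_b$ be given by \eqref{eq_gamma}. For all sufficiently large $n$, all $2\le q\le n$ and all $1\le k\le n^{1/5}/b$, there is a code $\cC\subseteq\Sigma_q^n$ correcting $b$ $k$-substring edits with
\[
 \red(\cC)\le(2b-1-\gamma_b)\log n+O_b(k\log q+\log\log n).
\]
Moreover, $b\le\beta_b\le2b-1-\gamma_b$.
\end{theorem}
\begin{IEEEproof}
Substitute Proposition~\ref{prop_burst} into the upper bound of \eqref{eq_main}, where now $K=O_b(k\log q+\log\log n)$. The upper bound on $\beta_b$ also follows from Proposition~\ref{prop_burst}. The lower bound is the Hamming bound for $b$ binary substitutions.
\end{IEEEproof}

\section{Conclusion}\label{sec_conclusion}
We have shown that binary burst correcting codes yield substring edit correcting codes for the same number of errors, over any fixed alphabet, with no loss in the leading term when the errors are short. Any improved upper bound on $\beta_b$ therefore applies at once to deletions, insertions, adjacent transpositions, bursts and localized deletions. One such bound already takes the coefficient below $2b-1$ for every $b\ge2$.

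The main open problem is to determine $\beta_b$, a question that now concerns substitutions only. A first step would be to match the coefficient $2b-2$ of~\cite{Yek} for all $b$. Our loss comes from bursts that straddle two segments, and by Remark~\ref{rem_hamming} going further would require better nonbinary codes in the Hamming metric. It would also be useful to compute the reference sequences of Proposition~\ref{prop_reference} in polynomial time, and to remove the $\log\log n$ term from Theorem~\ref{thm_main}.

\end{document}
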